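\documentclass[10pt,aps,prd,onecolumn,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newcommand{\dd}{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Classification of spherically symmetric Kundt vacuum solutions of six-derivative gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the vacuum solutions of general six-derivative gravity that are direct products of a two-dimensional spacetime and a round sphere. These include the static spherically symmetric Kundt solutions, previously classified in quadratic gravity but known only through examples at sixth order. We assume neither staticity nor a series expansion. We set aside two explicit degenerate classes of models, in which one of the two field equations is redundant. In every other model, each solution is elementary: it is a product of constant-curvature spaces, or it belongs to one of eight static families or to a single time-dependent family. Necessary and sufficient conditions on the couplings are given in each case. The list includes new exponential, logarithmic and fractional-power metrics, some of them causally geodesically complete. For generic six-derivative couplings, only the constant-curvature products survive.
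\end{abstract}

\maketitle

\section{Introduction}

With a positive cosmological constant, Birkhoff's theorem has two branches. In the Schwarzschild--de Sitter branch the radius of the symmetry spheres varies. In the other it is constant, and Einstein's equations single out the Nariai spacetime $dS_2\times S^2$, which is of Kundt type. One may ask what replaces this second branch when higher derivatives are added to the action.

For quadratic gravity much is known. The conformal theory was treated in \cite{DS,JL1}, and static Kundt solutions with constant Ricci scalar were found in \cite{PPPS}. Giacchini, Kol\'a\v{r}, Pravda and Pravdov\'a \cite{GKPP} then obtained all static solutions for $\alpha\neq3\beta$, where $-\alpha$ and $\beta$ multiply the squared Weyl tensor and $R^2$. More recently, Jizba and Lehe\v{c}kov\'a \cite{JL2} classified direct products in pure quadratic gravity in any dimension, without imposing staticity.

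At sixth order there are eight more couplings. Constant-curvature products were found in \cite{GK}. Ref.~\cite{GKPP} added closed-form solutions of selected models and the possible leading exponents of Frobenius series, but left the classification open because of the number of subcases.

In this paper we carry out that classification, and we also drop staticity. The field equations split into those of a two-dimensional gravity theory and one scalar constraint. For two degenerate classes of models, one of these two parts is redundant. We identify these classes but do not integrate their remaining equation. They include the case $\alpha=3\beta$ of quadratic gravity. For all other models we find every solution (Theorem~\ref{main}). The main step is to show that the overdetermined static system forces the Laplacian of the curvature to be an algebraic function of the curvature, and then to determine its possible branching.

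Section~\ref{sec:metric} fixes the notation. Section~\ref{sec:SDG} gives the field equations and states the classification. It is proved in Sec.~\ref{sec:static} for static metrics and in Sec.~\ref{sec:time} for time-dependent ones. Section~\ref{sec:exist} shows that every family occurs and discusses singularities, and Sec.~\ref{sec:sum} summarizes. Two longer arguments are placed in the appendices.

\section{Spherically symmetric Kundt metric}\label{sec:metric}

We consider smooth metrics
\begin{equation}\label{metric}
\dd s^2=g_{ab}\,\dd x^a\dd x^b+R_0^2(\dd\theta^2+\sin^2\theta\,\dd\phi^2),\qquad p\equiv R_0^{-2}>0,
\end{equation}
where $g_{ab}$ is any two-dimensional Lorentzian metric and $R_0$ is constant. Both radial null congruences are Kundt. With $R_{(I)}$ the Ricci scalar of $g_{ab}$, we put
\begin{equation}
x=-R_{(I)},\qquad y=\nabla_ax\nabla^ax,\qquad z=\Box x .
\end{equation}
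Primes denote $\dd/\dd x$, and subscripts $r,v$ denote partial derivatives. We call the metric static if
\begin{equation}\label{static}
g_{ab}\,\dd x^a\dd x^b=-f(r)\,\dd t^2+\frac{\dd r^2}{f(r)},\qquad\text{so that}\qquad x=f_{rr},\quad y=fx_r^2,\quad z=(fx_r)_r,
\end{equation}
whatever the sign of $f$. The freedom $t\to kt$, $r\to(r-r_0)/k$, $f\to f/k^2$ will be used to normalize solutions.

We need one standard fact, which underlies the two-dimensional Birkhoff theorem \cite{MS}. If a function $r$ with non-null gradient satisfies $\nabla_a\nabla_br\propto g_{ab}$, then $\epsilon^{ab}\nabla_br$ is a Killing vector and the metric is locally \eqref{static}.

\section{Six-derivative gravity}\label{sec:SDG}

\subsection{Field equations}

In the conventions of \cite{GKPP}, with $S_{\mu\nu}$ the traceless Ricci tensor, the Lagrangian is
\begin{align}\label{action}
L={}&\gamma(R-2\Lambda)+\beta R^2-\alpha C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}-\eta_1C_{\mu\nu\rho\sigma}\Box C^{\mu\nu\rho\sigma}+\eta_2R\Box R+\eta_3R^3+\eta_4RS_{\mu\nu}S^{\mu\nu}\nonumber\\
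&+\eta_5S_{\mu\nu}S^\mu{}_\rho S^{\rho\nu}+\eta_6S_{\mu\nu}S_{\rho\sigma}C^{\mu\rho\nu\sigma}+\eta_7RC_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\eta_8C_{\mu\nu\rho\sigma}C^{\mu\nu\kappa\lambda}C^{\rho\sigma}{}_{\kappa\lambda}.
\end{align}
We treat $\gamma\Lambda$ as an independent coupling. Since $SO(3)$ is compact, it suffices to vary within spherically symmetric metrics \cite{Palais}. Replace $R_0$ by $R_0e^\sigma$, where $\sigma$ is a function on the two-dimensional factor. To first order in $\sigma$ and up to a divergence, the reduced Lagrangian is
\begin{equation}
e^{2\sigma}\Big[\gamma(R-2\Lambda)+\beta R^2-\tfrac43\alpha\psi^2+\tfrac43\eta_1(\nabla\psi)^2-\eta_2(\nabla R)^2+\eta_3R^3+\eta_4RD^2+\tfrac23\eta_6D^2\psi+\tfrac43\eta_7R\psi^2+\tfrac49\eta_8\psi^3\Big],
\end{equation}
where
\[
R=2p-x-4p\sigma-4\Box\sigma,\qquad \psi=p-\tfrac x2-2p\sigma+\Box\sigma,\qquad D=p+\tfrac x2-2p\sigma .
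\]
At $\sigma=0$ it equals $U(x)+\kappa y$, with $U$ and $\kappa$ given below. Varying $g_{ab}$ and $\sigma$ gives
\begin{gather}
\nabla_a\nabla_b\Phi+\kappa\nabla_ax\nabla_bx=\tfrac12(x\Phi-U+\kappa y)\,g_{ab},\qquad \Phi\equiv U'-2\kappa z,\label{E1}\\
\Theta(x)+\kappa y+\lambda_0z+\lambda_1(y+xz)+\nu\Box z=0 .\label{E2}
\end{gather}
The constants are
\begin{gather}
\kappa=\tfrac13(\eta_1-3\eta_2),\qquad \nu=\tfrac23(\eta_1+6\eta_2),\qquad \lambda_1=-12\eta_3-\eta_4+\tfrac16\eta_6+\tfrac13\eta_8,\qquad a=\alpha-3\beta,\nonumber\\
\lambda_0=\tfrac23(\alpha+6\beta)+p\left(24\eta_3-2\eta_4+\tfrac13\eta_6-\tfrac23\eta_8-4\kappa\right),\\
u_3=-\tfrac1{36}(36\eta_3+9\eta_4+3\eta_6+12\eta_7+2\eta_8),\qquad \chi=\tfrac16(36\eta_3-3\eta_4-\eta_6+12\eta_7+2\eta_8).\nonumber
\end{gather}
The polynomials $U=\sum u_ix^i$ and $\Theta=U-p\,\partial_pU$ are
\begin{align}
U&=u_3x^3+(\chi p-\tfrac a3)x^2+(\tfrac43ap-\gamma-2\chi p^2)x+2\gamma(p-\Lambda)-\tfrac43ap^2-8u_3p^3,\nonumber\\
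\Theta&=u_3x^3-\tfrac a3x^2+(2\chi p^2-\gamma)x-2\gamma\Lambda+\tfrac43ap^2+16u_3p^3 .
\end{align}
For static metrics, \eqref{E1} and \eqref{E2} reproduce the equations of Sec.~IV\,A of \cite{GKPP}.

Changing $u_1$ only shifts $\Phi$ by a constant and has no effect on \eqref{E1}. It is therefore useful to define
\begin{equation}
V=xU'-U=2u_3x^3+u_2x^2-u_0 .
\end{equation}
Direct substitution gives
\begin{equation}\label{ident}
\Theta(-2p)+V(-2p)=0 .
\end{equation}
At fixed $p$ this is the only restriction on $\kappa,\nu,\lambda_0,\lambda_1$ and the coefficients of $V$ and $\Theta-u_3x^3$. Indeed, the $\eta_i$ fix $\kappa,\nu,\lambda_1,u_3,\chi$ freely, and $a$, $\gamma$, $\gamma\Lambda$, $\alpha+6\beta$ remain at our disposal. By a \emph{model} we mean a choice of the couplings and of $R_0$.

The trace of \eqref{E1} is
\begin{equation}\label{trace}
\Box\Phi=x\Phi-U,\qquad\text{i.e.}\qquad 2\kappa\Box z=U'''y+(U''+2\kappa x)z-V .
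\end{equation}
\emph{Whenever $\kappa\neq0$, we divide the action by $\kappa$ and so set $\kappa=1$.} Using \eqref{trace}, Eq.~\eqref{E2} then becomes
\begin{gather}
Ay+B(x)z+C(x)=0,\label{con}\\
A=1+\lambda_1+3\nu u_3,\qquad B=\lambda_0+\nu u_2+(A+\nu-1)x,\qquad C=\Theta-\tfrac12\nu V .\nonumber
\end{gather}
The $x^3$ coefficient of $C$ is $(A-B')u_3$, a fact we use repeatedly.

\subsection{Degenerate models}

By \eqref{trace}, Eq.~\eqref{E2} is a consequence of \eqref{E1} when
\begin{equation}\label{D}
\nu=\kappa,\qquad \Theta=\tfrac12V,\qquad \lambda_0=-u_2,\qquad \lambda_1=-\kappa-3u_3 .
\end{equation}
We call a model \emph{degenerate} if it lies in one of two classes.
\begin{itemize}
\item[D1:] $\kappa=0$ and $V\equiv0$. Then \eqref{E1} holds identically. This class contains quadratic gravity with $\alpha=3\beta$ and $\gamma(\Lambda-p)=0$.
\item[D2:] $\kappa\neq0$ and \eqref{D} holds, or equivalently $A=B=C=0$. This requires $\eta_1=-15\eta_2$.
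\end{itemize}
In both classes the static problem is no longer overdetermined, since at most one ordinary differential equation for $f$ remains.

\subsection{Classification}

Define
\begin{equation}\label{Ups}
\Upsilon(m)=\frac{5-m-2m^2}{2(2-m)(1+m)(1+2m)} .
\end{equation}

\begin{theorem}\label{main}
In a non-degenerate model, the metric \eqref{metric} is a vacuum solution if and only if, near each point of an open dense set, one of the following holds.
\begin{enumerate}
\item[(i)] The curvature $x$ is constant and $V(x)=\Theta(x)=0$.
\item[(ii)] The metric is static, and $f$ and the model are as in Table~\ref{tab}.
\item[(iii)] (Family K9.) The model has $\kappa=1$, $u_3=\frac16$, $\Theta=\frac12V$, $\lambda_0=-u_2$, $\lambda_1=-\nu-\frac12$, and
\begin{equation}\label{K9}
g_{ab}\,\dd x^a\dd x^b=-\left[\tfrac16r^3+(r+2u_2)f_1(v)+u_0\right]\dd v^2+2\,\dd v\,\dd r,\qquad 2f_{1,vv}=(f_1+2u_2^2)f_{1,v},
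\end{equation}
with $f_1$ non-constant.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{tabular}{|c|c|l|l|l|}
\hline
 &$\kappa$& Metric function $f$ & Conditions from \eqref{E1} & Conditions from \eqref{E2}\\ \hline\hline
K1&1&$\frac16r^3+f_1r+f_0$&$u_3=\frac16$, $f_0=u_0+2u_2f_1$&$(*)$\\[1mm]
K2&1&$\frac12x_0r^2\pm(\frac1{12}r^4+f_0)$&$u_3=\frac49$, $u_2=\frac53x_0$, $u_0=\frac{23}9x_0^3-4f_0x_0$&$(*)$\\[1mm]
K3&1&$\frac12x_0r^2\pm\frac{r^n}{n(n-1)}$&$n\neq0,1,2,\frac52$, $u_3=\Upsilon(\frac1{n-2})$,&$(*)$\\
 & & &$U''(x_0)=(n-1)(n-2)x_0$, $V(x_0)=0$& \\[1mm]
K4&1&$f_0\pm e^r$&$u_3=\frac54$, $u_2=f_0$, $u_0=0$&$(*)$\\[1mm]
K5&1&$f_1r+\frac12u_2r^2(\ln r-\frac32)$&$u_3=0$, $u_2\neq0$, $u_0=\frac14u_2^3$&$Af_1=0$ and $(*)$\\[1mm]
K6&1&$\frac9{40}r^{5/3}(4+cr)$, $c\neq0$&$u_3=-\frac1{10}$, $u_2=0$, $u_0=-\frac{243}{200}c$&$B=0$, $C=-Ay$\\[1mm] \hline
K7&0&$\frac16r^3+f_1r+f_0$&$u_3=0$, $u_2\neq0$, $u_0=-2u_2f_1$&$\lambda_1=-\nu$, $\Theta=-\lambda_0z$\\[1mm]
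K8&0&$f_0+f_1r+\frac12x_0r^2\pm\frac4{15}r^{5/2}$&$u_3\neq0$, $u_2=-3u_3x_0$, $V(x_0)=3u_3f_1$&\eqref{D}, or $f_0=f_1=0$ and $(*)$\\[1mm] \hline
\end{tabular}
\caption{All static solutions with non-constant curvature in non-degenerate models. The symbol $(*)$ means that the left side of \eqref{con} (for K8, of \eqref{E2}) vanishes when \eqref{yz} is inserted. It is then a polynomial in $x$ of degree at most three, so $(*)$ amounts to at most four algebraic conditions.}
\label{tab}
\end{table}

With $\xi=x-x_0$, the invariants needed in Table~\ref{tab} are
\begin{equation}\label{yz}
\begin{array}{lll}
\text{K1, K7:}& y=\frac16x^3+f_1x+f_0,& z=\frac12x^2+f_1,\\[1mm]
\text{K2:}& y=\frac13\xi^3+2x_0\xi^2+4f_0\xi,& z=\frac56\xi^2+3x_0\xi+2f_0,\\[1mm]
\text{K3:}& y=(n-2)^2\big[\frac{\xi^3}{n(n-1)}+\frac{x_0\xi^2}2\big],\quad& z=(n-2)\big[\frac{(2n-3)\xi^2}{n(n-1)}+\frac{(n-1)x_0\xi}2\big],\\[1mm]
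\text{K4:}& y=x^3+f_0x^2,& z=2x^2+f_0x,\\[1mm]
\text{K5:}& y=u_2^2\big(\frac12x-\frac34u_2+\frac{f_1}r\big),& z=\frac12u_2x-\frac14u_2^2,\\[1mm]
\text{K6:}& y=\frac1{10}x^3-\frac{27}{40}c,& \\[1mm]
\text{K8:}& y=\frac{\xi^3}{15}+\frac{x_0\xi^2}8+\frac{f_1}4+\frac{f_0}{4\xi^2},& z=\frac{4\xi^2}{15}+\frac{3x_0\xi}8+\frac{f_1}{4\xi}-\frac{f_0}{4\xi^3}.
\end{array}
\end{equation}

Case (i) is immediate from \eqref{E1} and \eqref{E2}. It gives the Nariai, Bertotti--Robinson and Pleba\'nski--Hacyan spacetimes and their Bachian versions \cite{PPPS,GK,GKPP}. Members of K1, K3, K7 and K8 appear in \cite{GKPP}. To our knowledge, K2 with $f_0\neq0$, K4, K5, K6 and K9 are new as solutions of non-degenerate models. The quartic $a_3r^3+a_4r^4$ in Appendix~B of \cite{GKPP} is absent from the table. Consistently with the theorem, the model given there satisfies \eqref{D}.

From now on the model is non-degenerate and $\dd x\neq0$. We shrink the open set under consideration whenever convenient.

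\section{Static solutions}\label{sec:static}

For the metric \eqref{static}, Eq.~\eqref{E1} is equivalent to
\begin{equation}\label{st}
\Phi_{rr}+\kappa x_r^2=0,\qquad f_r\Phi_r=x\Phi-U+\kappa y .
\end{equation}
The $r$-derivative of the second equation is $f_r$ times the first. Once the first holds, the second therefore only fixes $u_0$.

\subsection{Case $\eta_1=3\eta_2$}\label{sec:k0}

Here $\kappa=0$, and \eqref{E1} describes two-dimensional $f(R)$ gravity, whose integration is well known \cite{MS}. We need not assume staticity. If $U''\equiv0$, Eq.~\eqref{trace} forces $V\equiv0$, which is D1. Otherwise $\Phi=U'(x)$ is not constant. Its gradient cannot be null on an open set, since then $V(x)=\Box\Phi=0$ there. So the metric is static, with $\Phi$ linear in $r$.

If $u_3=0$, we can set $x=r$, and \eqref{st} gives K7. Since $\Box z=y+xz$, the $x^3$ term of \eqref{E2} gives $\lambda_1=-\nu$, and the remaining terms give $\Theta=-\lambda_0z$.

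If $u_3\neq0$, then $\Phi=3u_3\xi^2+\text{const}$ with $x_0=-u_2/(3u_3)$. We can set $r=\xi^2$, and \eqref{st} gives K8. In \eqref{E2}, the combination
\[
y+\xi z=\tfrac13\xi^3+\tfrac12x_0\xi^2+\tfrac12f_1=\frac V{6u_3}
\]
has no pole at $\xi=0$. On the other hand, $\Box z=yz''+zz'$ has leading pole $-\frac{15}{16}f_0^2\xi^{-7}$, or $\frac1{16}f_1^2\xi^{-3}$ if $f_0=0$. Unless $f_0=f_1=0$, we thus need $\nu=0$, and then $\lambda_0+\lambda_1x_0=0$. What remains of \eqref{E2} is $\Theta=-\lambda_1V/(6u_3)$. These conditions are equivalent to \eqref{D}.

\subsection{Case $\eta_1\neq3\eta_2$ and $z$ at most quadratic in $x$}\label{sec:poly}

For the rest of this section $\kappa=1$. Where $f\neq0$, the first equation in \eqref{st} is a regular analytic equation of sixth order, so $f$ is analytic. Where also $x_r\neq0$, we use $x$ as the independent variable and set $\varphi=\Phi'$ and $h=f_rx_r$. Note that $\varphi\not\equiv0$. The definitions imply
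\begin{equation}\label{geo}
h=2z-y',\qquad y(h'-x)=h(z-h),
\end{equation}
and \eqref{st} becomes
\begin{equation}\label{EF}
\mathcal E\equiv(y\varphi)'-z\varphi+y=0,\qquad \mathcal F\equiv x\Phi-U+y-h\varphi=0 .
\end{equation}

Suppose that $z$, and hence $\Phi$, is a polynomial in $x$ of degree at most two. Then $\varphi$ is a nonzero constant, or $\varphi=\xi/(m-2)$ for some $x_0$ and some $m\neq2$. The equation $\varphi x_{rr}+(\varphi'+1)x_r^2=0$ leaves three possibilities after normalizing $r$.
\begin{itemize}
\item For constant $\varphi$, we have $x=\varphi\ln r$ and $f=f_0+f_1r+\frac12\varphi r^2(\ln r-\frac32)$. The term $-\varphi f_0/r^2$ in $z$ must vanish. This is K5.
\item For $m=0$, we have $\xi=\pm e^r$ and $f=f_0+f_1r+\frac12x_0r^2\pm e^r$. The terms $r^2e^r$ and $re^r$ in $z$ must vanish, so $x_0=f_1=0$. This is K4.
\item For $m\neq0$, we have $\xi=\pm r^{n-2}$ with $n=2+1/m$. If $n=0$ or $n=1$, then $z$ contains a logarithm, which is not allowed. Otherwise $f$ is the function K3 plus $f_0+f_1r$. These two terms add $\pm(n-2)[(n-3)f_0r^{n-4}+(n-2)f_1r^{n-3}]$ to $z$, which must be a combination of $1$, $r^{n-2}$ and $r^{2n-4}$. So either $n=3$ (K1), or $n=4$ and $f_1=0$ (K2), or $f_0=f_1=0$ (K3).
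\end{itemize}
In each case, the identity $U''=\varphi+2z'$ and the value of $\mathcal F$ at one point give the conditions from \eqref{E1} in Table~\ref{tab}. Conversely, these conditions imply \eqref{st}. Inserting \eqref{yz} into \eqref{con} gives the last column. For K5, note that $1/r=e^{-x/u_2}$ is not a polynomial in $x$.

It remains to show that \eqref{con} forces $z$ to be at most quadratic, with the single exception of K6.

\subsection{Case $A=0$}

Here $B\not\equiv0$, since otherwise $C(x)=0$ would give D2. So $z=-C/B$ is rational, with at most one pole, which is simple. Suppose it has a pole, at $\xi=0$. Then $\varphi\sim\xi^{-2}$, and the equation $\mathcal E+\mathcal F=y\varphi'+z\varphi+U-x\Phi+2(x\Phi-U+y-h\varphi)=0$, that is, $y\varphi'+z\varphi=x\Phi-U$, shows that $y$ is rational and regular at $\xi=0$. In $\mathcal F$, the term $h\varphi\sim\xi^{-3}$ then cannot be cancelled. Hence $z$ is a polynomial. Its degree is at most two, because $B'=0$ implies $\deg C\le2$.

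\subsection{Case $A\neq0$ and $B=0$}

Whenever $A\neq0$, Eq.~\eqref{con} can be written as
\begin{equation}\label{bP}
y=b\,\Phi+P,\qquad b=\frac B{2A}=b_1x+b_0,\qquad P=-(1+b_1)u_3x^3+\dots,
\end{equation}
where $P$ is a polynomial of degree at most three. We put $W=P-U$ and denote coefficients by $P_i$ and $W_i$.

For $b=0$ we have $y=P$ and $\varphi=-h'-W''$. With $w=xW'-W$, Eqs.~\eqref{geo} and $\mathcal F=0$ give
\begin{equation}
2P(h'-x)=h(P'-h),\qquad \mathcal C\equiv h^3-P'h^2-2PW''h+2Pw=0 .
\end{equation}
Differentiating $\mathcal C$ with the help of the first equation, we find
\begin{equation}
2P\,\mathcal C'+(3h-2P')\,\mathcal C=2Ph\left[(3x-2W''-P'')\,h+3w-(2x+W'')P'-2PW'''\right].
\end{equation}
Since $h\not\equiv0$, the square bracket vanishes. If $h$ is rational, the monic equation $\mathcal C=0$ makes it a polynomial of degree at most two, and we are back in Sec.~\ref{sec:poly}.

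If $h$ is not rational, both coefficients in the bracket vanish identically. Using $W_3=2P_3$, the first gives $P_3=\frac1{10}$ and $P_2=-2W_2$. The second then gives $W_2=P_1=0$ and $W_0=-\frac45P_0$. Thus
\begin{equation}
y=\tfrac1{10}x^3+P_0,\qquad u_3=-\tfrac1{10},\qquad u_2=0,\qquad u_0=\tfrac95P_0 .
\end{equation}
Here $P_0\neq0$, since otherwise $\mathcal C=(h-\frac25x^2)^2(h+\frac12x^2)$.

Now take K6 with $c=-\frac{40}{27}P_0$ and $r=\tau^3$. It has $y=P$ and
\begin{equation}
x=\frac1\tau+c\tau^2,\qquad h=-\frac1{2\tau^2}+\frac45c\tau+\frac25c^2\tau^4,\qquad \Phi=u_1-\frac1{10\tau^2}-2c\tau-c^2\tau^4,
\end{equation}
and substitution shows that it solves \eqref{st}. The map $\tau\mapsto x$ has degree three. Also, $h$ is not a function of $x$ alone, because $h/x^2$ has different limits at $\tau=0$ and $\tau=\infty$. Hence $\tau$ is a real rational function of $(x,h)$, and it parametrizes all three roots of $\mathcal C$. The functions $y(x)$ and $h(x)$ determine the metric through $f'/f=h/y$ and $\dd r^2=f\,\dd x^2/y$. So K6 is the only further solution. Its $z$ is not rational in $x$, and therefore \eqref{con} holds for it only if $B=0$ and $C=-Ay$.

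\subsection{Case $A\neq0$ and $B\neq0$}

\begin{lemma}\label{lem}
If $b\not\equiv0$, every analytic solution $\Phi(x)$ of \eqref{geo}, \eqref{EF} and \eqref{bP} is a polynomial of degree at most two.
\end{lemma}

The proof is given in Appendix~\ref{appA}. By Sec.~\ref{sec:poly}, this completes the static part of Theorem~\ref{main}.

\section{Time-dependent solutions}\label{sec:time}

By Sec.~\ref{sec:k0} we may take $\kappa=1$. If $y=0$ on an open set, then $x$ depends on one null coordinate only, so $z=\Box\Phi=0$. This gives $V\equiv0$ and constant $\Phi$, which contradicts \eqref{E1}. So we take $y\neq0$.

If $\Phi=\Phi(x)$, then $\Phi$ is not constant, by \eqref{E1}. A function $r(x)$ with $r''/r'=(\Phi''+1)/\Phi'$ then obeys $\nabla_a\nabla_br\propto g_{ab}$, and the metric is static. We therefore assume $\dd x\wedge\dd\Phi\neq0$. Then $A\neq0$, and \eqref{bP} holds.

Write $g_{ab}\,\dd x^a\dd x^b=-2e^\omega\dd v^+\dd v^-$. Let $D_\pm=(\partial_\pm x)^{-1}\partial_\pm$, so that $D_\pm x=1$, and set
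\begin{gather}
\varphi_\pm=D_\pm\Phi,\qquad k_\pm=D_\pm y-z=b\varphi_\pm+\mu,\nonumber\\
\mu=b_1\Phi+P'-z,\qquad N=\mu-z,\qquad T=x\Phi-U,\qquad e=W''+x .
\end{gather}
Our assumption means $\varphi_+\neq\varphi_-$. Equation \eqref{E1} reads
\begin{equation}\label{null}
yD_\pm\varphi_\pm=-y-k_\pm\varphi_\pm,\qquad yD_\pm\varphi_\mp=T-z\varphi_\mp .
\end{equation}
From $x=\Box\omega$ and $e^\omega=-2\partial_+x\,\partial_-x/y$ we obtain $xy=y(D_++D_-)z-\Box y+k_+k_-+z^2$. With \eqref{bP} and \eqref{trace}, this becomes
\begin{equation}\label{boch}
k_+k_-=(b_1+\tfrac12)\,y(\varphi_++\varphi_-)+bT+\mu z+ye .
\end{equation}
If $b=0$, applying $D_+-D_-$ to \eqref{boch} and using \eqref{null} gives $N+\mu=2P'-3z=0$. This contradicts the independence of $x$ and $\Phi$.

Let $b\neq0$, and use $(x,y)$ as coordinates. Put $\ell=y/b$ and define
\begin{equation}
s=P'-\frac{U'}2-\Big(b_1+\frac12\Big)\frac Pb,\qquad z_*=\frac{U'}2+\frac P{2b},\qquad Q=s'+\frac s{2b}-b,\qquad X_\pm=b\varphi_\pm+s .
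\end{equation}
The first three depend only on $x$, and
\[
z=z_*-\tfrac12\ell,\qquad \mu=s+(b_1+\tfrac12)\ell,\qquad D_\pm y=X_\pm+z_*+b_1\ell .
\]
Equations \eqref{boch} and \eqref{null} become
\begin{gather}
X_+X_-=\Pi(x,y)\equiv s^2-\mu N+(x+e)y-xP-bU,\label{Pi}\\
yD_\pm X_\pm=-X_\pm(X_\pm-s+\tfrac12\ell)+yQ,\qquad yD_\pm X_\mp=X_\mp(b_1\ell-z)+\Pi+y(Q+j),\label{DX}
\end{gather}
where $j=b-e+(b_1+\frac12)N/b$. Differentiating \eqref{Pi} and writing $\Sigma=X_++X_-$, we find
\begin{equation}\label{DPi}
y\left[\Pi_x+\Pi_y(X_\pm+z_*+b_1\ell)\right]=\Pi\,(s-z_*+b_1\ell)+yQ\Sigma+yjX_\pm .
\end{equation}
The difference of these two equations gives $\Pi_y=j$. The terms linear in $y$ on its two sides are $-2$ and $+1$ times $(b_1+\frac12)(b_1+1)y/b^2$. Hence $b_1=-\frac12$ or $b_1=-1$. In both cases $j$ turns out to be constant. Writing $\Pi=jy+\Pi_0(x)$, Eq.~\eqref{DPi} then reduces to
\begin{equation}\label{sym}
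yQ\Sigma+\Pi_0(s-z_*)+y\left[j(s-2z_*)+b_1\Pi_0/b-\Pi_0'\right]=0 .
\end{equation}
The value $b_1=-1$ is excluded in Appendix~\ref{appB}.

For $b=-\xi/2$, the condition $\Pi_y=j$ reads $s=2b(x-b+2e)$. Its $x^2$ term gives $u_3=\frac16$. Then $j=b-e$ is constant, $s=-\xi(\frac12\xi+x_0-2j)$, and $Q=0$. For large $x$ we have $s\simeq-\frac12x^2$ and $z_*\simeq\frac13x^2$. So \eqref{sym} gives $\Pi_0=0$ and then $j=0$. Thus $X_+X_-=0$, say $X_+=0$, and $\varphi_+=-s/b=-x-x_0$.

Choose coordinates in which $g_{ab}\,\dd x^a\dd x^b=-f(v,r)\,\dd v^2+2\,\dd v\,\dd r$, with $\partial_r$ along $D_+$. The $rr$ component of \eqref{E1} gives $x_{rr}=0$. The freedom of $v$-dependent affine changes of $r$ then allows us to set $x=r$. Hence
\[
f=\tfrac16r^3+f_1(v)r+f_0(v),\qquad y=f,\qquad z=f_r .
\]
The other two components of \eqref{E1} are
\begin{equation}
f_r\Phi_r=T+y,\qquad 2\Phi_{vv}-f_r\Phi_v+f_v\Phi_r=0 .
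\end{equation}
They give $f_0=u_0+2u_2f_1$ and the equation for $f_1$ in \eqref{K9}. Since $x$ and $f_1$ are independent, \eqref{con} holds if and only if $B=-A(x+2u_2)$ and $C=AV$. These are the conditions in (iii), and Theorem~\ref{main} is proved. \hfill$\square$

The equation for $f_1$ integrates to $f_{1,v}=\frac14(f_1+2u_2^2)^2+\text{const}$, so all its solutions are elementary. For example,
\begin{equation}
f_1=-2u_2^2-2k\tanh(kv/2)
\end{equation}
interpolates between two K1 spacetimes. The invariants $x$ and $z$ of K9 are independent, so $g_{ab}$ has no Killing vector.

\section{Existence and singularities}\label{sec:exist}

Let $Y$ and $Z$ be the coefficients of $x^3$ in $y$ and of $x^2$ in $z$. For K1--K4 we have $u_3=\Upsilon(m)$, with $m=1,\frac12,\frac1{n-2},0$ respectively. The $x^3$ term of $(*)$ is $A(Y+Z)=(1-\nu)(Z-u_3)$, which is equivalent to
\begin{equation}\label{lead}
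(m+3)\left[2(2-m)A-1+\nu\right]=0 .
\end{equation}

\begin{corollary}
For $(\eta_1,\dots,\eta_8)$ in an open dense set, and for all $\gamma,\Lambda,\alpha,\beta$, every vacuum solution \eqref{metric} is a product of two spaces of constant curvature.
\end{corollary}

\begin{proof}
The degenerate classes require $\kappa=0$ or $\nu=\kappa$. By the theorem, any other model with a solution of non-constant curvature has $u_3=0$, or has $u_3=\Upsilon(m)$ with $m$ solving \eqref{lead}. (K6 has $m=-3$, and K9 has $m=1$.) These conditions involve only the $\eta_i$, and they confine them to a proper algebraic subset.
\end{proof}

Every family does occur. For K1--K5, choose $\nu\neq1$, and fix $\lambda_1$ by \eqref{lead}, or by $A=0$ for K5. Then use $(*)$ to define $\Theta$. The only remaining requirement, \eqref{ident}, is linear in $\lambda_0$ with coefficient $-z(-2p)$. It can therefore be solved for all but at most two values of $p$. For K6, Eq.~\eqref{ident} reads $(28-\nu)u_0=\frac{216}5p^3$. For K7 it is solved by $\lambda_0=2u_2$. For K8 under \eqref{D}, and for K9, it reads $V(-2p)=0$.

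As an explicit example of K4, before normalizing $\kappa$, the metric with $f=5+e^r$ and $R_0=1$ solves the theory
\begin{equation}
\gamma=120,\quad\Lambda=1,\quad\alpha=-330,\quad\beta=-50,\quad(\eta_1,\eta_2,\eta_3,\eta_4,\eta_6,\eta_7,\eta_8)=(48,-8,0,-120,0,69,-414).
\end{equation}

Polynomial invariants of the Riemann tensor are polynomials in $p$ and $x$, and $r$ is an affine parameter on radial null geodesics \cite{GKPP}. So K5, K6, and K3 with $n<2$ have a curvature singularity at $r=0$, reached at finite affine parameter.

In contrast, take the upper sign and $f_0>0$ in K4, or in K2 with $x_0\ge0$. Then $f\geq f_0$ for all real $r$. A causal geodesic of energy $E$ has $|\dot r|\le|E|$ and $|\dot t|\le|E|/f_0$. These spacetimes are therefore causally geodesically complete, although their curvature is unbounded at infinity.

\section{Summary}\label{sec:sum}

Outside the degenerate classes D1 and D2, we have found all vacuum solutions of six-derivative gravity that are direct products with a round sphere. They are the constant-curvature products, the static families K1--K8 and the time-dependent family K9. Thus a Birkhoff theorem holds in this sector, with K9 as its only exception. Setting all $\eta_i=0$ recovers the classification of \cite{GKPP} for $\alpha\neq3\beta$, now without assuming staticity.

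The logarithmic family K5 and the time-dependent family K9 lie beyond the reach of a static Frobenius ansatz at a singular point. We have not integrated the single equation that remains in the degenerate classes, nor studied gravitational waves on the new backgrounds.

\appendix

\section{Proof of Lemma~\ref{lem}}\label{appA}

With $N=(1+b_1)\Phi+W'$ we have $h=-b\varphi-N$, and
\begin{equation}
\mathcal F=b\varphi^2+N\varphi+(x+b)\Phi+W .
\end{equation}
Eliminate $\varphi'$ between $\mathcal E=0$ and the second equation in \eqref{geo}, and subtract $2b\mathcal F$. The result is
\begin{equation}
\mathcal G\equiv\left[bP'-(2b_1+1)P-(1+b_1)b\Phi\right]\varphi+N(N+z)-2b\left[(x+b)\Phi+W\right]-y(W''+x-b)=0 .
\end{equation}
When $b_1\neq0$, we write $b=b_1\xi$ with $\xi=x-x_0$.

\subsection{The function $\Phi$ is algebraic}

Suppose it is not. Then $\mathcal F$ and $\mathcal G$, viewed in $\mathbb C(x)[\Phi,\varphi]$, have a common factor that vanishes on the solution. Their quadratic parts are
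\[
\varphi\,[b\varphi+(1+b_1)\Phi]\qquad\text{and}\qquad(1+b_1)\,\Phi\,[(b_1+\tfrac12)\Phi-b\varphi].
\]

Let $b_1\neq-1$. The quadratic parts are not proportional, so the common factor is linear. Since $\mathcal F$ has degree one in $\Phi$, it must factor as
\[
\mathcal F=[(1+b_1)\varphi+x+b]\Big[\Phi+\frac{b\varphi}{1+b_1}+\text{polynomial in }x\Big].
\]
If the first factor vanishes, $\Phi$ is a polynomial. The second can divide $\mathcal G$ only if $b_1=-\frac34$, and then $\Phi$ is a polynomial plus a multiple of $\xi^{1/3}$. Both are algebraic.

Let $b_1=-1$. Then $\mathcal G=(P-\xi P')\varphi+\Gamma\Phi+\Gamma_0(x)$, where $\Gamma=\xi(W''+2\xi+3x_0)-\frac12W'$.
\begin{itemize}
\item If $x_0=0$, then $\mathcal F$ does not contain $\Phi$, so $\varphi$ is algebraic and we need $\Gamma\equiv0$. This gives $W'=-\frac43x^2$ and $\mathcal F=W(0)-x(\varphi+\frac23x)^2$. So $\Phi$ is algebraic after all.
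\item If $x_0\neq0$, then $\mathcal F$ is irreducible, so $\mathcal G\equiv0$. Hence $P\propto\xi$, and a shift of $\Phi$ sets $P=0$. Now $\Gamma\equiv0$ gives $U'(x_0)=0$ and $U''(x_0)=6x_0$. But $\Gamma_0\equiv0$ reads $U'^2=4\xi U$, whose $\xi^2$ term gives $U''(x_0)=0$. This is a contradiction.
\end{itemize}
So $\Phi$ is algebraic. All its complex branches have Puiseux expansions and satisfy $\mathcal E=\mathcal F=0$. Below, $s$ denotes an exponent.

\subsection{Growth}

For $\Phi=\zeta^s$ and $b=b_1\zeta$, the terms of $\mathcal F$ and $\mathcal E$ that are quadratic in $\Phi$ equal $\zeta^{2s-1}$ times
\begin{equation}
F_2=s(b_1s+1+b_1),\qquad E_2=s(2b_1s+\tfrac12),
\end{equation}
respectively. For $s\neq0$, these vanish together only if $s=\frac13$. If $\Phi\sim x^s$ at infinity with $s>2$, these terms dominate. Hence $\Phi=O(x^2)$.

Suppose next that $\Phi\sim\zeta^s$ with $s<0$, where $\zeta=x-x_*$. If $b(x_*)\neq0$, the term $b\varphi^2$ in $\mathcal F$ cannot be cancelled. If $b(x_*)=0$, then $\mathcal F$ requires $F_2=0$, so $s\neq-1$ and $E_2\neq0$. The only other term of $\mathcal E$ that can be as large as $\zeta^{2s-1}$ is $P(x_*)\varphi'\sim\zeta^{s-2}$. It has a different exponent, so no cancellation is possible.

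Thus $\Phi$ has no finite poles, and its monic minimal polynomial has coefficients in $\mathbb C[x]$. It remains to show that this polynomial has degree one. Its degree equals the number of Puiseux branches at infinity.

\subsection{Branches at infinity}

Let $Yx^3$, $Zx^2$, $Hx^2$ and $dx$ be the leading terms of $y$, $z$, $h$ and $\varphi$, with zero coefficients allowed. Then
\[
H=2Z-3Y,\qquad 3u_3=2Z+\tfrac d2,\qquad (4Y-Z)d+Y=0,\qquad \tfrac d2-u_3+Y=Hd .
\]
If $d=0$, then $Y=Z=H=u_3=0$, and we call the branch \emph{null}. Otherwise put $d=1/(m-2)$. This gives
\begin{equation}
Y=\frac1{(1+m)(1+2m)},\qquad Z=(2+m)Y,\qquad H=(1+2m)Y,\qquad u_3=\Upsilon(m).
\end{equation}
The leading term of \eqref{bP} now reads $(m+3)(b_1-m+\frac32)=0$. We call the branch \emph{special} if $m=-3$, and \emph{ordinary} if $m=b_1+\frac32\neq-3$.

Null and special branches cannot coexist, because $\Upsilon(-3)=-\frac1{10}$. Null and ordinary ones can coexist only for irrational $m$, because the zeros of $\Upsilon$ are irrational. Since $\Upsilon(m)+\frac1{10}$ has numerator proportional to $(m+3)^2(2m-3)$, special and ordinary branches can coexist only for $m=\frac32$, that is, $b_1=0$.

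Two branches of the same kind differ by a term $\sim x^s$ with rational $s<2$. Linearizing $\mathcal F$ and $\mathcal E$ shows that $s$ is a common zero of
\begin{equation}
F_1(s)=(b_1d-H)s+(1+b_1)(1+d),\qquad E_1(s)=(s+2)(b_1d+Ys)-Zs+\tfrac d2+b_1 .
\end{equation}
For null branches these equal $1+b_1$ and $b_1$, which cannot both vanish. For special branches, eliminating $b_1$ gives $(s-2)(s^2-4s-14)=0$, which has no rational root below $2$. So there is at most one branch of either of these kinds. For ordinary branches,
\begin{equation}
F_1=\frac{(1-m)(m-\frac12)}{(2-m)(1+m)}(s+1+m),\qquad E_1=Y(s+1+m)(s-s_*),\qquad s_*=\frac{(m-1)(4m^2-1)}{2(2-m)} .
\end{equation}

If $m=1$ or $m=\frac12$, all branches are ordinary, and their differences have $s=0$ or $s=-1-m$. The discriminant of the minimal polynomial is then bounded, hence a nonzero constant. There is no finite branch point, so the degree is one.

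For all other $m$ we have $s=-1-m$, and we claim that there are at most two ordinary branches. Given three, write $\delta_i=\Phi_i-\Phi_1\simeq\varepsilon_ix^s$ for $i=2,3$, where $\varepsilon_2\neq\varepsilon_3$. Expand $\mathcal F$ and $\mathcal E$ about $\Phi_1$, divide by $\varepsilon_i$, and subtract. As $F_1$ has no zero below $s$, we get
\[
\frac{\delta_2}{\varepsilon_2}-\frac{\delta_3}{\varepsilon_3}=\varpi(\varepsilon_2-\varepsilon_3)x^{2s-2}+o(x^{2s-2}),\qquad \varpi F_1(2s-2)=-F_2,\qquad \varpi E_1(2s-2)=-E_2 .
\]
Here $F_2=\frac s2(2-m)(1+2m)$ and $E_2=s(\frac72+m-2m^2)$. The compatibility condition $F_1(2s-2)E_2=E_1(2s-2)F_2$ reduces to
\begin{equation}
4m^4-19m^2+27=0,
\end{equation}
which has no real root. This proves the claim.

A degree above two is therefore possible only with one special branch and two ordinary branches with $m=\frac32$. The discriminant then has degree $2(2+2-\frac52)=3$. Also $b$ is a nonzero constant, so $\mathcal F=0$ keeps $\varphi$ bounded at finite $x$, and every fractional exponent there exceeds $1$. A two-sheeted branch point is thus a zero of the discriminant of order at least $3$, and a three-sheeted one is a zero of order at least $8$. So the monodromy group is generated by at most one transposition. It is not transitive on three sheets, which is a contradiction.

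\subsection{Exclusion of degree two}

Let $\Phi=q\pm\delta$, where $q$ is a polynomial of degree at most two and $\Delta=\delta^2$ is a non-square polynomial of degree at most four. Write $\bar y,\bar z,\bar h$ for $y,z,h$ evaluated on $q$. The parts of $\mathcal F$ and $\mathcal E$ that are odd and even in $\delta$ give
\begin{gather}
(bq'-\bar h)\delta'+[(1+b_1)q'+x+b]\delta=0,\label{Fo}\\
(\bar y\delta'+bq'\delta)'-\bar z\delta'+(\tfrac12q'+b)\delta=0,\label{Eo}\\
xq'-\bar h-(\bar hq')'+[b\delta'^2+(1+b_1)\delta\delta']'=0,\label{Fe}\\
(\bar yq')'-\bar zq'+\bar y+(b\delta\delta')'+\tfrac12\delta\delta'=0,\label{Ee}
\end{gather}
where the even part of $\mathcal F$ has been differentiated once. That even part also shows that $b\Delta'^2/\Delta$ is a polynomial. So every simple zero of $\Delta$ is a zero of $b$.

Suppose $\Delta$ has a triple zero at $x_*$, with $b(x_*)\neq0$. At that point \eqref{Eo} gives $\bar y=0$ and $\frac32\bar y'+bq'=\bar z$, while \eqref{Fo} gives $bq'=2\bar z-\bar y'$. Hence $\bar y'=-2\bar z$ and $bq'=4\bar z$ there. Then \eqref{Ee} gives $\bar z=\bar y'=q'=0$ at $x_*$. The term $(b\delta\delta')'$ is now the only one in \eqref{Ee} of first order in $x-x_*$, which is impossible.

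Consequently $b_1\neq0$, and $\Delta$ is $\xi$ times a square. The two branches differ at order $x^{1/2}$ or $x^{3/2}$, so they are ordinary with $m=-\frac32$ or $m=-\frac52$. Write
\[
q'=d\xi+\varphi_0,\qquad \bar y=Y\xi^3+y_2\xi^2+y_1\xi+y_0,\qquad \bar h=H\xi^2+h_1\xi+h_0,\qquad \bar z=\tfrac12(\bar h+\bar y').
\]

\emph{Case $m=-\frac32$.} Here $(b_1,d,Y,H)=(-3,-\frac27,1,-2)$ and $\delta=\varepsilon\xi^{1/2}$. Equations \eqref{Fo} and \eqref{Eo} give
\[
h_0=y_0=0,\qquad 2x_0=h_1+7\varphi_0,\qquad y_2=h_1+16\varphi_0 .
\]
The $\xi$ term of \eqref{Fe} and the $\xi^2$ term of \eqref{Ee} give
\[
3h_1+2x_0=35\varphi_0,\qquad 35\varphi_0+6y_2+2h_1=0 .
\]
Thus $h_1=7\varphi_0$, $y_2=23\varphi_0$ and $187\varphi_0=0$. The constant term of \eqref{Ee} then forces $\varepsilon=0$.

\emph{Case $m=-\frac52$.} Here $(b_1,d,Y,H)=(-4,-\frac29,\frac16,-\frac23)$ and $\delta=\varepsilon\xi^{1/2}(\xi+c)$. Equation \eqref{Fo} gives $h_0=0$ and the first line below, and \eqref{Fe} gives the second. The third consists of the $\xi^{3/2}$ term of \eqref{Eo} and the $\xi^2$ term of \eqref{Ee}:
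\begin{equation}
\begin{aligned}
2x_0&=3h_1+18\varphi_0+\tfrac{28}9c,&\qquad c\,(2x_0-h_1-10\varphi_0)&=0,\\
243\varepsilon^2&=21\varphi_0-2x_0-5h_1,&(x_0-h_1)\varphi_0&=12c\varepsilon^2,\\
81y_2&=27h_1+342\varphi_0+59c,&21\varphi_0+20y_2+4h_1&=621\varepsilon^2 .
\end{aligned}
\end{equation}
Eliminating $x_0$, $y_2$ and $\varepsilon^2$ from the four equations that are linear in them and in $h_1,\varphi_0,c$ gives
\[
330\varphi_0+105h_1+76c=0 .
\]
If $c=0$, then $h_1=-\frac{22}7\varphi_0$ and $(\frac12h_1+9\varphi_0)\varphi_0=0$, so $\varphi_0=\varepsilon=0$. If $c\neq0$, then
\[
(\varphi_0,\,h_1,\,x_0,\,243\varepsilon^2)=\tfrac c{135}(-131,\,314,\,-498,\,-3325).
\]
Now $(x_0-h_1)\varphi_0$ is a positive multiple of $c^2$, whereas $12c\varepsilon^2$ is a negative multiple, a contradiction.

Hence the degree is one, and $\Phi$ is a polynomial of degree at most two. \hfill$\square$

\section{Absence of time-dependent solutions for $b_1=-1$}\label{appB}

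We use the notation of Sec.~\ref{sec:time}, with $b=-\xi$. Then $N=W'=s-z_*$ depends only on $x$. The condition $\Pi_y=j$ reads $N=4\xi^2+3x_0\xi+2\xi N'$, so
\[
N=-\tfrac43\xi^2-3x_0\xi,\qquad j=\tfrac12x_0 .
\]
The polynomial $P$ has no cubic term, and a shift of $\Phi$ brings it to $P=P_2\xi^2+P_0$. With $W_0=W(x_0)$ and $\Sigma_0=s+z_*=P_2\xi-P_0/\xi$, we find
\begin{equation}
Q=\frac{P_2-3x_0}4+\frac{3P_0}{4\xi^2},\qquad \Pi_0=-\tfrac12x_0\xi^3-\tfrac94x_0^2\xi^2-W_0\xi-x_0P+\tfrac14\Sigma_0^2 .
\end{equation}

Suppose $Q\not\equiv0$. By \eqref{sym}, $\Sigma$ is a function of $x$ plus $\Sigma_1/y$, where $\Sigma_1=-N\Pi_0/Q$. Equations \eqref{DX} give
\begin{align}
y(D_+-D_-)\Sigma&=(X_+-X_-)(\Sigma_0-\Sigma),\nonumber\\
y(D_++D_-)\Sigma&=-\Sigma^2+4\Pi+\Sigma(N-\ell)+y(4Q+2j).
\end{align}
The first shows that $\Sigma=\Sigma_0+\Sigma_1/y$. The $y$-independent part of the second is then
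\begin{equation}\label{last}
2\Sigma_1'-3\Sigma_1/\xi=4\Pi_0-\Sigma_0^2+N\Sigma_0=O(\xi^3)\qquad(\xi\to\infty).
\end{equation}
There are two cases.
\begin{itemize}
\item If $P_2\neq3x_0$, this growth bound forces $x_0=0$. The two sides of \eqref{last} then begin with $\frac{20}3P_2\xi^3$ and $-\frac43P_2\xi^3$, and $P_2\neq0$.
\item If $P_2=3x_0$, the bound forces $\Pi_0=O(1)$, so $x_0=P_2=W_0=0$. The two sides are then $\frac49P_0\xi$ and $\frac43P_0\xi$, and $P_0\neq0$.
\end{itemize}
Both cases are contradictory.

Hence $Q\equiv0$, and \eqref{sym} gives $\Pi_0\equiv0$. It follows that $x_0=W_0=0$, $P=0$ and $U=\frac49x^3$. Then $C$ is a multiple of $x^3$, so $\Theta=\frac49x^3$ and $V=\frac89x^3$. This violates \eqref{ident}, because $p>0$.

\end{document}
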